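# Unidirectional chaos-assisted emission from asymmetric resonant cavity microlasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the microlaser of Shinohara *et al.*, light tunnels out of a totally reflected stable rectangular orbit and leaves the cavity in two opposite directions. We show that an arbitrarily small displacement of the boundary makes the emission from this orbit unidirectional. The results are proved from the Helmholtz equation, for both polarizations and every refractive index $n>\sqrt2$. The selectively pumped cavity has lasing modes on a stability island bordered by chaotic rays, and their radiation loss per lap is exponentially small in the Fresnel number. As the wavenumber $k$ grows, every mode of bounded threshold in the design band radiates all but an arbitrarily small fraction of its output within an angle $O(k^{-1/2})$ of one direction.

## I. Introduction

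Dielectric microcavities confine light by total internal reflection (TIR), and their shape decides where it escapes. Ray chaos has long been used to combine a high quality factor with directional output [1–3].

One way to do so relies on dynamical tunneling [4]. Light stored on a TIR-confined stable orbit tunnels to nearby chaotic rays, which carry it to a place where it is refracted out. Shinohara *et al.* [5] demonstrated this *chaos-assisted emission* numerically and experimentally, by pumping a semiconductor cavity along a rectangular orbit. They found two opposite lobes and explained them through unstable manifolds. A 2026 review still describes the effect in this bidirectional form [3].

Several designs give unidirectional output. They include the pierced disk, with a divergence of $28^\circ$ [6], the limaçon [7], and the notched ellipse, with about $6^\circ$ [8]. The closest work is that of Song *et al.* [9], who attached a waveguide that intercepts the chaotic rays and collects about 95% of the emission in simulations. These results rest on computations or measurements for particular devices. To our knowledge, it has not been shown that chaos-assisted emission can be collected completely in one free-space direction, or that its divergence can be made to vanish.

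Here we prove both. Given $\varepsilon>0$, we move the boundary of the cavity of Ref. [5] by less than $\varepsilon$, keeping the medium homogeneous and the rectangular orbit in place. At a sufficiently short wavelength, the pumped cavity then has an exact lasing mode with three properties:

1. A fraction at least $1-\varepsilon$ of its intensity lies in the strips swept by the island.
2. It radiates a nonzero fraction, smaller than $\varepsilon$, of its energy per lap.
3. A fraction at least $1-\varepsilon$ of that radiation lies within an angle $\varepsilon$ of one direction.

The third property holds for all competing modes of bounded threshold in the design band. No average over modes is taken, and corner diffraction and evanescent leakage are included.

The design borrows the round-trip operator of Fox and Li [10], the confocal resonator, and output coupling past a mirror edge [11]. Ray chaos in conventional laser resonators was studied in Ref. [12], and our ray map is of the piecewise linear type of Wojtkowski [13]. The key step is to shrink the island together with the wavelength, so that its Fresnel number stays fixed. The tunneling loss then stays positive, while an energy balance forces every other radiation loss to zero.

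Section II defines the cavity and analyzes its rays. Section III derives the short-wavelength limit of the field, and Sec. IV adds the pump. Section V proves that the lasing modes exist, and Sec. VI determines their far field. Section VII concludes.

## II. Asymmetric resonant cavity

Start from any smooth convex cavity with a rectangular four-bounce orbit, for example that of Ref. [5],
$$R(\phi)=r_0(1+0.1\cos2\phi+0.01\cos4\phi+0.012\cos6\phi).$$
The angle of incidence is $45^\circ$, so the orbit is confined by TIR for $n>\sqrt2$. We take the length of the orbit as the unit. We place one vertex $O$ at the origin and the rectangle in the quadrant $x,y\le0$. The cavity then lies in $x+y\le0$.

Let $\delta$ be small and $\rho=\delta^{1/2}$. Within $4\rho$ of each vertex, replace the boundary by its tangent line, and rejoin the old boundary within $8\rho$ without crossing that line. At $O$ insert the curved *mirror*
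$$(x,y)=\delta(-\xi,\xi)-\tfrac12\delta^2V(\xi)(1,1),\qquad V(\xi)=\xi^2-2(|\xi|-1)_+^2,\qquad|\xi|\le3, \tag{1}$$
where $t_+=\max(t,0)$. It is connected to the tangent line by the following path, which we call the *coupler*:

- From $(-\rho/2,\rho/2)$, follow $y=x+\rho$ to the point above the upper end of the mirror.
- Go straight down to that end (facet 1), and follow the mirror.
- Go straight down to the line $y=x-\rho$ (facet 2), and follow this line to $(\rho/2,-\rho/2)$.
- Go straight down to $(\rho/2,-2\rho)$ (facet 3), and then horizontally to $(2\rho,-2\rho)$.

The resulting cavity $\Omega$ is simply connected, and its boundary is within $O(\rho)$ of the original one.

Let $z\in[0,1]$ be the clockwise distance from $O$ along the rectangle, and let $\delta\xi$ be the transverse displacement. We set $\xi=-x/\delta$ on the right side and let the three flat reflections preserve $\xi$. Then $\xi=y/\delta$ on the top side.

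A ray that approaches $O$ parallel to the orbit hits the mirror if $|\xi|<3$. On the *flanks* $|\xi|>3$ it takes one of the following routes.

| Sense | Flank | Route | Exit height $y$ |
|---|---|---|---|
| clockwise | $\xi>3$ | facet 1 | $\delta\xi$ |
| clockwise | $\xi<-3$ | facet 2 | $\delta\xi$ |
| counterclockwise | $\xi>3$ | TIR at $y=x+\rho$, then facet 1 | $\rho-\delta\xi$ |
| counterclockwise | $\xi<-3$ | TIR at $y=x-\rho$, then facet 3 | $-\rho-\delta\xi$ |

On each route the path length is independent of $\xi$, and the facet is met at normal incidence. The reflected ray retraces its path. The transmitted ray leaves along $+x$ and never meets the cavity again.

Now consider rays inclined to the orbit by $O(\delta)$. The mirror changes the inclination by $-\delta V'(\xi)+O(\delta^2)$. As $\delta\to0$, successive positions on the mirror therefore obey
$$\xi_{j+1}+\xi_{j-1}=2\xi_j-V'(\xi_j)=4\,\mathrm{sgn}(\xi_j)(|\xi_j|-1)_+ . \tag{2}$$
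The rectangle is an exact orbit for every $\delta$. It is linearly stable, with monodromy trace $2-V''(0)=0$.

**Proposition 1.** *For the map (2):*

*(a) The square $I=\{|\xi_{j-1}|,|\xi_j|\le1\}$ is an invariant island.*

*(b) Every periodic orbit outside $I$ that avoids the points $|\xi|=1$ is unstable.*

*(c) A chaotic invariant set accumulates on the whole border of $I$. Arbitrarily near each border point there are rays that reach the facets.*

*Proof.* On $I$ the map is a rotation by $90^\circ$, which gives (a).

Outside $I$, no two consecutive values lie in $[-1,1]$. If $\xi_0=1+t$ with $t>0$, then
$$\xi_{2l-2}=(-1)^{l-1}(1+t),\qquad \xi_{2l-1}=(-1)^{l-1}(4lt-\xi_{-1}), \tag{3}$$
as long as $\xi_1,\xi_3,\dots,\xi_{2l-3}$ lie in $[-1,1]$. So inner and outer values cannot alternate forever.

The tangent matrices are $L(0)$ and $L(4)$, where $L(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix}$. Since $L(c)L(0)L(c')=-L(c+c')$, the monodromy in (b) is, up to sign and cyclic order, a product of matrices $L(c)$ with $c\ge4$. Each preserves the cone $|v_1|\ge|v_2|$ and at least triples $|v_1|$ there. This proves (b).

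For (c), take any two-sided sequence of positive integers with $\frac12\le m_{i+1}/m_i\le2$. The equations
$$t_i=\frac{2+t_{i-1}+t_{i+1}}{4m_i}$$
define a contraction of $[0,1]^{\mathbb Z}$. Its fixed point satisfies $1/(2m_i)\le t_i\le1/m_i$, and hence $t_{i\pm1}\le4t_i$. By (3), the point $(1+t_{i-1},1+t_i)$ is therefore carried to $\pm(1+t_i,1+t_{i+1})$ in $2m_i-1$ laps.

Every such sequence thus codes an orbit. The sequences of 1's and 2's give a full shift. For large $m_i$, Eq. (3) shows that the orbit passes within $O(1/m_i)$ of every border point of $I$.

Finally, let $m_i$ decrease from a large value to 1 and stay there. The orbit then tends to a fixed point $\xi=\pm2$. An arbitrarily small displacement adds a positive multiple of $(2+\sqrt3)^j$ to $|\xi_j|$, which eventually exceeds 3. ∎

This is the arrangement required for chaos-assisted emission. No ray of the island can leave, and the way from its border to the exit leads through a chaotic layer.

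## III. Rectangle-orbit modes

Write $\kappa=nk$. We consider outgoing solutions, locally in $H^1$, of
$$(\Delta+\kappa^2)u=2i\kappa f\ \text{ in }\Omega,\qquad(\Delta+k^2)u=0\ \text{ outside}. \tag{4}$$
At the boundary, $u$ is continuous and $\partial_\nu u_{\rm in}=\mu\,\partial_\nu u_{\rm out}$. Here $\mu=1$ for transverse-magnetic and $\mu=n^2$ for transverse-electric polarization. The term $f$ will describe gain and absorption. Norms of $u$ and $f$ are taken in $L^2(\Omega)$.

For real $k$, the field at a large distance $R$ is $u_\infty(\phi)e^{ikR}/\sqrt R$, with $\phi$ measured from the $+x$ axis. Multiplying (4) by $\bar u/\kappa$, with weight $\mu$ outside, and integrating gives
$$P:=\frac\mu n\int|u_\infty|^2d\phi=2\,\mathrm{Re}\int f\bar u\quad(\kappa\text{ real}),\qquad \mathrm{Im}\,\kappa\,\|u\|^2\le2\,\mathrm{Re}\int f\bar u\quad(\mathrm{Im}\,\kappa\ge0). \tag{5}$$
When $\|u\|=1$, the quantity $P$ is the radiation loss per lap, and $Q_{\rm rad}=\kappa/P$. We also use the magnified far field
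$$\Psi(p)=e^{i\pi/4}\Big(\frac{\mu}{nk\delta}\Big)^{1/2}u_\infty\Big(\frac p{k\delta}\Big),\qquad|p|<\pi k\delta,$$
extended by zero. It satisfies $\int|\Psi|^2dp=P$.

Throughout this section $\delta\to0$, the norms $\|u\|$ and $\|f\|$ stay bounded, and
$$\kappa=\kappa_0+\omega,\qquad\kappa_0\text{ real},\qquad\kappa_0\delta^2\to1/h,\qquad\mathrm{Im}\,\omega\ge0, \tag{6}$$
with $\omega$ bounded. The constant $h>0$ is the effective Planck constant of the map (2). Its inverse is proportional to the Fresnel number.

We pass to subsequences freely. We may thus assume that $\omega$ converges, and so do the finitely many phase factors from the lap and the routes in the table. The *envelopes* $A_\pm(z,\xi)$ are the local weak $L^2$ limits of
$$\delta^{1/2}e^{-i\kappa z}u\quad\text{and}\quad\delta^{1/2}e^{-i\kappa(1-z)}u$$
on the open sides of the rectangle. The envelopes $f_\pm$ of $f$ are defined in the same way. For real $\kappa$, Bessel's inequality gives
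$$\|A\|^2:=\iint(|A_+|^2+|A_-|^2)\,d\xi\,dz\le\liminf\|u\|^2 . \tag{7}$$
We do not assume that $u$ is concentrated near the orbit.

**Lemma 1.** *On any fixed disk, the $H^1$ norm of $u$ is bounded by a power of $1/\delta$.*

*Proof.* Let $X$ be the $L^2$ norm of $u$ on a large disk. In the whole plane,
$$\mu(\Delta+k^2)u=(\mu-1)\nabla\cdot(1_\Omega\nabla u)+(\mu k^2-\kappa^2)1_\Omega u+2i\kappa f.$$
Convolution with the outgoing Green function gives $X\le\delta^{-C}(1+\|\nabla u\|)$.

Meyers' theorem [14] bounds $\nabla u$ locally in $L^q$, for some $q>2$, by the $L^2$ norms of $u$ and $\nabla\cdot(\eta\nabla u)$. Its constants depend only on the upper and lower bounds of $\eta$. Taking $\eta=1$ inside and $\eta=\mu$ outside gives the bound $\delta^{-C}(1+X)$.

Use this bound and Hölder's inequality within a distance $\tau$ of the boundary, and the interior gradient estimate elsewhere in $\Omega$. The result is
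$$\|\nabla u\|\le C(|\kappa|+\tau^{-1})+\tau^{1/2-1/q}\delta^{-C}(1+X).$$
If $\tau$ is a sufficiently high power of $\delta$, the term containing $X$ can be absorbed. This bounds $X$, and Meyers' estimate then bounds the gradient. ∎

Let $\Pi$ be the indicator function of $|\xi|<3$, and put
$$r=\frac{n-1}{n+1},\qquad D=\Pi+r(1-\Pi).$$

**Proposition 2.** *(a) After constant TIR phases are absorbed, $A_\pm$ are continuous on $0\le z\le1$ with values in $L^2(\mathbb R)$, and*
$$\pm\partial_zA_\pm=\tfrac{ih}2\partial_\xi^2A_\pm+f_\pm . \tag{8}$$

*(b) Let $a=(A_+(1),A_-(0))$ be the pair arriving at the coupler. The departing pair is*
$$(A_+(0),A_-(1))=e^{i\omega}MDa. \tag{9}$$
*Here $M$ is a unitary multiplication operator, independent of $\omega$. Up to constant phases, it multiplies by $e^{-iV/h}$ on $|\xi|<3$ and exchanges the two components on each flank.*

*(c) Define the output profiles*
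$$B_0(\xi)=\sqrt{1-r^2}\,1_{|\xi|>3}\,A_+(1,\xi),\qquad B_{\pm1}(\xi)=\sqrt{1-r^2}\,1_{\mp\xi>3}\,A_-(0,-\xi),$$
*with each flank multiplied by the constant phase of its route. If $\kappa$ is real, then*
$$P=P_0+\Big\|\Psi-\sum_{j=-1}^1e^{-ijp\rho/\delta}\hat B_j\Big\|^2+o(1),\qquad P_0=(1-r^2)\|(1-\Pi)a\|^2, \tag{10}$$
*where the hat denotes the unitary Fourier transform.*

*Proof. The sides.* Test (4) with $\delta^{-1/2}e^{\mp i\kappa z}\varphi(z,\xi)$, where $\varphi$ is smooth and compactly supported in an open side. Dividing by $2i\kappa$ and passing to the limit gives (8) on that side. By Duhamel's formula, $A_\pm$ is $L^2$-continuous up to the ends of the side.

*Test waves.* At the vertices we use geometrical optics to high order $J$. Let $t$ be the distance along an axis direction, and let $K=\kappa$ or $k$ according to the medium. A *pencil* with profile $c_0\in C_c^\infty(\mathbb R)$ is the function $\delta^{-1/2}e^{iKt}\sum_{j\le J}c_j(t,\xi)$, where
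$$\partial_tc_{j+1}=\frac i{2K}(\delta^{-2}\partial_\xi^2+\partial_t^2)c_j,\qquad c_{j+1}(0,\xi)=0.$$
It keeps the transverse support of $c_0$. Since $c_j=O((|t|+\delta)^j)$, its Helmholtz residual is
$$O\big(|\kappa|\,\delta^{-1/2}(|t|+\delta)^J\big). \tag{11}$$
We use only profiles supported away from $\xi=\pm1,\pm3$, which are dense in $L^2$. Such a pencil misses all corners and curvature jumps, and it does not touch the facets that it runs alongside.

Where a pencil meets a wall, add a reflected pencil and a wave on the other side. At a facet the latter is a pencil. At a $45^\circ$ wall it is the evanescent wave
$$\delta^{-1/2}e^{i\kappa\ell/\sqrt2-\kappa\gamma\nu}\,c(\ell/\delta,\nu/\delta),\qquad\gamma=(\tfrac12-n^{-2})^{1/2}>0,$$
in tangential and normal coordinates $(\ell,\nu)$. The Helmholtz equation determines the Taylor series of $c$ in $\nu/\delta$ from $c(\cdot,0)$, order by order in $\delta$. Because of the exponential, each power of $\nu/\delta$ costs a factor $\delta$. We truncate the series and cut the wave off at a small multiple of $\delta$ from the wall.

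The two interface conditions form a linear system for the two new profiles. Its leading part is the invertible Fresnel matrix. The remainder is a series in positive powers of $\delta$ whose coefficients are differential operators. Iteration therefore solves the system to any order without enlarging supports.

To leading order, TIR multiplies the profile by a constant phase, and a facet reflects it with modulus $r$. On the mirror, the ratio of the incident and reflected carriers supplies the further factor $e^{i\kappa(x+y)}\to e^{-iV/h}$, by (1).

All paths through the coupler have length $O(\rho)$, so (11) is as high a power of $\delta$ as we wish there. For $x\ge3\rho$, continue a pencil in the air near the height $j\rho$ by the exact solution
$$(2\pi\delta)^{-1/2}\int\hat c_0(p)\,e^{ip(y-j\rho)/\delta\,\pm\,ix\sqrt{k^2-p^2/\delta^2}}\,dp, \tag{12}$$
with a smooth cutoff at $|p|\sim\delta^{-1/2}$. Taylor expansion shows that (12) agrees with the pencil to high order for $x=O(\rho)$. Integration by parts shows that it is smaller than any power of $\delta$ for $|y-j\rho|>\rho/4$ and bounded $x$, so we cut it off there.

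*The vertices.* Send one pencil toward a vertex and follow it through its reflections. Inside $\Omega$, cut off the arriving and departing pencils smoothly between the distances $\sigma/2$ and $\sigma$ from the vertex, where $\sigma$ is small and fixed. Call the result $w$.

Let $x=x_1$ be a line to the right of the cavity. For large $J$, Lemma 1 makes all errors in the air and on the walls negligible. Green's formula gives
$$\int_\Omega wf-\frac1{2i\kappa}\int_\Omega u(\Delta+\kappa^2)w=\frac\mu{2i\kappa}\int_{x=x_1}(w\,\partial_xu-u\,\partial_xw)\,dy+o(1).$$
The first integral and the contribution of (11) are $O(\sqrt\sigma)$, by the Cauchy–Schwarz inequality. What remains on the left is the term with the derivative of the cutoff, to which weak convergence applies. Letting $\delta\to0$ and then $\sigma\to0$, we obtain
$$\int(c_{\rm out}A_{\rm in}-c_{\rm in}A_{\rm out})\,d\xi=\lim\frac\mu{2i\kappa}\int_{x=x_1}(w\,\partial_xu-u\,\partial_xw)\,dy. \tag{13}$$
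Here "in" and "out" denote waves in $\Omega$ that arrive at and depart from the vertex, with phases referred to the vertex. Each product is taken on the side occupied by the pencil.

Near $x=x_1$, the outgoing field $u$ consists of plane waves that travel or decay to the right. The same holds for $w$ when it is launched inside $\Omega$. The right side of (13) then vanishes by Parseval's identity. Hence $A_{\rm out}$ is obtained from $A_{\rm in}$ by the factors found above for pencils. This proves (a) and (b).

*The far field.* Let $\kappa$ be real. Then $P$ is bounded, by (5). The propagating part of $u$ near $x=x_1$ is
$$\sqrt{k/2\pi}\;e^{i\pi/4}\int_{-\pi/2}^{\pi/2}u_\infty(\phi)\,e^{ik(x\cos\phi+y\sin\phi)}d\phi .$$
Now launch $w$ from the air, backward along one of the routes, with profile $c$. By (12), the right side of (13) is the limit of
$$(\mu/n)^{1/2}\int\hat c(-p)\,e^{ijp\rho/\delta}\,\Psi(p)\,dp.$$
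On the left, $c_{\rm in}=0$, and $c_{\rm out}$ carries the Fresnel factor $2\mu/(n+\mu)=(\mu/n)^{1/2}\sqrt{1-r^2}$. The last integral therefore tends to $\int cB_j\,d\xi$.

Letting $c$ approximate $\bar B_j$ shows that the scalar product of $\Psi$ with $e^{-ijp\rho/\delta}\hat B_j$ tends to $\|B_j\|^2$. These three functions are asymptotically orthogonal, because $\rho/\delta\to\infty$. Since $\sum_j\|B_j\|^2=P_0$, expanding the square gives (10). ∎

## IV. Device structure

As in Ref. [5], the pump follows the rectangle and leaves a margin at the rim. Let $\chi$ be the indicator function of the four strips $|\xi|\le1$, each ending at a small fixed distance $d$ from the vertices. Their total length is $\beta=1-8d$. The rays that stay in $|\xi|\le1$ for a whole lap are exactly those of the island.

The medium has a uniform amplitude absorption $\alpha\in(0,1]$, which may be arbitrarily small. The strips have gain $g\ge0$. Thus
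$$f=(g\chi-\alpha)u+f_{\rm ext}, \tag{14}$$
where $f_{\rm ext}$ is an auxiliary source. For transverse-electric polarization, the model omits the $O(1/\kappa)$ imaginary part of the index from the interface condition.

A nonzero solution with $f_{\rm ext}=0$ is a *resonance*. If $\kappa$ is real it is a *lasing mode*, and $g$ is its threshold [15]. Equation (5) implies
$$\big(\alpha+\tfrac12\mathrm{Im}\,\omega\big)\|u\|^2\le g\int\chi|u|^2+\|f_{\rm ext}\|\,\|u\|. \tag{15}$$
The next lemma shows that the pump feeds only the envelopes.

**Lemma 2.** *Under the assumptions of Sec. III, the difference $\delta^{1/2}u-e^{i\kappa z}A_+-e^{i\kappa(1-z)}A_-$ tends to zero in $L^2(\chi\,dz\,d\xi)$. Here the envelopes are taken before the TIR phases are absorbed.*

*Proof.* Multiply $u$ by a fixed cutoff that is supported in $\Omega$ and equals 1 near one strip. Call the product $v$, and let $(q_\parallel,q_\perp)$ be its Fourier variables. Equation (4) and the interior bound $\|\nabla u\|=O(\kappa_0)$ give
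$$\|\lambda\hat v\|\le C,\qquad\lambda=1+|q_\parallel^2+q_\perp^2-\kappa_0^2|/\kappa_0 .$$
Fix a large number $N$ and split $v$ into three parts.

The first part has $|q_\perp|\ge N/\delta$. By the Cauchy–Schwarz inequality, its squared norm on any line parallel to the strip is at most
$$C\sup_{q_\parallel}\int_{|q_\perp|\ge N/\delta}\lambda^{-2}dq_\perp\le C\kappa_0\delta/N.$$
The strip has width $2\delta$, so the squared norm on the strip is $O(1/N)$.

The second part has $|q_\perp|<N/\delta$ and $\big||q_\parallel|-\kappa_0\big|\ge N^3$. There $\lambda\ge N^3-2hN^2$, so its norm is $O(N^{-3})$.

The rest consists of two carriers times amplitudes whose Fourier supports in the variables $(z,\xi)$ lie in a fixed rectangle. These amplitudes are precompact in $L^2$ on the strip. By weak convergence, their limit points lie within $O(N^{-1/2})$ of the envelopes. Now let $N\to\infty$. ∎

Let $W$ propagate both envelopes over one lap according to (8) with $f_\pm=g\chi A_\pm$. Then $\hat W=e^{-\beta g}W$ is a contraction. For $f_{\rm ext}=0$, Proposition 2 becomes the eigenvalue problem
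$$a=e^{i\omega}T_ga,\qquad T_g=e^{\beta g-\alpha}S,\qquad S=\hat WMD,\qquad\|S\|\le1. \tag{16}$$

**Lemma 3.** *For bounded $g$, the operator $\Pi W\Pi$ is Hilbert–Schmidt. Moreover, $S^2=E+K$ with $\|E\|\le r$ and $\|K\|_{\rm HS}^2\le C/h$.*

*Proof.* The kernel of $U(t)=e^{iht\partial_\xi^2/2}$ has modulus $(2\pi ht)^{-1/2}$. Hence $\|\Pi U(t)\Pi\|_{\rm HS}=6(2\pi ht)^{-1/2}$, which is integrable in $t$. Since $\chi=\Pi\chi$, Duhamel's formula gives $\|\Pi W\Pi\|_{\rm HS}^2\le C/h$.

The operators $M$ and $D$ commute, so $S^2=\hat WM(D\hat WD)M$. Let $Z=2\Pi-1$, which is unitary. Comparing the four blocks defined by $\Pi$ shows that
$$D\hat WD=(1-r^2)\,\Pi\hat W\Pi+\frac r2\big[(1+r)\hat W-(1-r)Z\hat WZ\big].$$
The first term gives $K$, and the second has norm at most $r$. ∎

## V. Spectral characteristics

**Theorem 1.** *Let $h$ be sufficiently small, depending only on $n$ and $d$, and put $s=e^{-1/(5h)}$. Fix $\alpha\in(0,1]$. For all sufficiently small $\delta$, there is a lasing mode with $\|u\|=1$ and*
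$$\kappa=\frac1{h\delta^2}+O(1),\qquad\beta g\le\alpha+s,\qquad\int\chi|u|^2\ge\frac{\beta\alpha}{\alpha+s}. \tag{17}$$

For $\alpha\gg s$ and a narrow margin, nearly all the intensity therefore lies in the strips swept by the island.

*Proof.* The last inequality follows from the second and (15). It remains to prove existence. Put $g_1=(\alpha+s)/\beta$ and $\kappa_0=1/(h\delta^2)$. It is enough to find modes with bounded $\omega$ along a subsequence of any given sequence $\delta\to0$. We may therefore assume that the phases in $M$ converge.

*Step 1: $T_{g_1}$ has an eigenvalue outside the unit circle.* We follow the idea of deducing resonances from quasimodes [16]. Consider the normalized confocal Gaussian beam
$$G(z,\xi)\propto q^{-1/2}e^{i\xi^2/(2hq)},\qquad q=z-\tfrac{1+i}2 .$$
It solves (8) with $f_+=0$, and $e^{-i\xi^2/h}G(1)$ equals $G(0)$ up to a phase. Since $\mathrm{Im}(1/q)\ge1$, its norm on $|\xi|>1$ is at most $e^{-1/(2h)}$ for every $z\in[0,1]$.

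On $|\xi|\le1$ we have $V=\xi^2$, and the gain does not depend on $\xi$. Duhamel's formula therefore gives, for $a_G=(G(1),0)$ and some real $\theta$,
$$\|Sa_G-e^{i\theta}a_G\|\le Ce^{-1/(2h)}.$$
As $S$ is a contraction, it follows that
$$\|S^{2m}\|\ge\tfrac12\quad\text{for}\quad m=\lfloor e^{1/(2h)}/4C\rfloor. \tag{18}$$

Suppose that the spectral radius of $S$ is at most $e^{-s}$. We use Carleman's inequalities for the regularized determinant of a Hilbert–Schmidt operator $Y$ [17]:
$$|{\det}_2(1-Y)|\le e^{\|Y\|_{\rm HS}^2/2},\qquad\|{\det}_2(1-Y)\,(1-Y)^{-1}\|\le e^{(1+\|Y\|_{\rm HS}^2)/2}.$$
Take $Y=(\zeta-E)^{-1}K$ from Lemma 3, with $h$ so small that $e^{-2s}\ge(1+r)/2$. On $|\zeta|>e^{-2s}$, the determinant is analytic, has no zeros, is bounded by $e^{C/h}$, and equals 1 at infinity.

Harnack's inequality, applied to $C/h-\ln|{\det}_2|$, gives $|{\det}_2|\ge e^{-C/(hs)}$ on the circle $|\zeta|=e^{-s}$. Thus $\|(\zeta-S^2)^{-1}\|\le e^{C/(hs)}$ there, and Cauchy's formula yields
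$$\|S^{2m}\|\le e^{-ms+C/(hs)}.$$
But $ms$ is of order $e^{3/(10h)}$, whereas $1/s=e^{2/(10h)}$. This contradicts (18) for small $h$. So $T_{g_1}=e^sS$ has spectral radius greater than 1.

For $g\le g_1$, Lemma 3 bounds the essential spectral radius of $T_g^2$ by $e^{2s}r<1$. The spectrum of $T_g$ on and outside the unit circle therefore consists of finitely many eigenvalues of finite multiplicity. Let $e^{-i\omega_1}$, with $\mathrm{Im}\,\omega_1>0$, be such an eigenvalue of $T_{g_1}$.

*Step 2: a bound for the exact problem.* Call a pair $(\omega,g)$ with $\mathrm{Im}\,\omega\ge0$ and $0\le g\le g_1$ *regular* if $e^{-i\omega}$ is not an eigenvalue of $T_g$. On any compact set of regular pairs, all solutions satisfy
$$\|u\|\le C\|f_{\rm ext}\| \tag{19}$$
for small $\delta$. Otherwise there would be a sequence with $\|u\|=1$ and $f_{\rm ext}\to0$. Its envelopes would solve (16) and hence vanish. Lemma 2 would give $\int\chi|u|^2\to0$, contradicting (15).

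*Step 3: an exact growing resonance.* For fixed $\delta$, pose (4) and (14) on a large disk with the exact outgoing boundary condition. This is an analytic Fredholm problem of index zero. By (15), it has no resonance with $\mathrm{Im}\,\omega>2g$. Its resonances are therefore discrete. Their number in a bounded region, counted with multiplicity, cannot change with $g$ unless one lies on the boundary of the region [18].

Take a small disk around $\omega_1$ whose boundary is regular at $g=g_1$. Suppose that it contains no exact resonance along some subsequence. The maximum principle then extends (19) to $\omega_1$.

Choose sources with arbitrary prescribed envelopes and apply Proposition 2. It gives a solution of $(1-e^{i\omega_1}T_{g_1})a=b$, where $b$ is the Duhamel term of the source. Every $b$ occurs, because the propagators are invertible. So this operator is onto. That is impossible, since it has index zero and a nontrivial kernel. Hence the disk contains an exact resonance for small $\delta$.

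*Step 4: lowering the gain.* For each $g$ there is a real $c$ such that the half-lines $\mathrm{Re}\,\omega\in c+2\pi\mathbb Z$, $\mathrm{Im}\,\omega\ge0$ are regular. They remain regular for nearby $g$. So $[0,g_1]$ splits into finitely many closed intervals, say $N$, each with its own $c$.

Suppose that, for some small $\delta$, no lasing mode has $g\le g_1$ and $|\omega|\le|\omega_1|+2\pi(N+1)$. Within that frequency range, consider the cells bounded by neighboring half-lines, the real axis, and the line $\mathrm{Im}\,\omega=2g_1+1$. By (15) and (19), no resonance lies on the boundary of a cell while $g$ runs through the corresponding interval.

Start from the resonance of Step 3 and lower $g$. A resonance survives each interval, with its real part displaced by at most $2\pi$. We arrive at a resonance with $g=0$ and $\mathrm{Im}\,\omega>0$, which contradicts (15). ∎

## VI. Emission characteristics

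We now treat all lasing modes in a frequency band, with no assumption on their shape.

**Theorem 2.** *Fix $\alpha\in(0,1]$, a bound $g_{\max}$, and a compact interval $\Lambda\subset(0,\infty)$. Consider lasing modes with $\|u\|=1$, $g\le g_{\max}$ and $\kappa\delta^2\in\Lambda$.*

*(a) For every $\varepsilon>0$ there are $C$ and $\delta_0$ such that every such mode with $\delta<\delta_0$ satisfies*
$$\int_{|\phi|\le C\kappa^{-1/2}}|u_\infty|^2d\phi>(1-\varepsilon)\int_{-\pi}^{\pi}|u_\infty|^2d\phi . \tag{20}$$

*(b) Along any sequence for which $g$ and the quantities of Sec. III converge, we have $\|A\|=1$, $P\to P_0$, and*
$$\Big\|\Psi-\sum_{j=-1}^1e^{-ijp\rho/\delta}\hat B_j\Big\|\to0. \tag{21}$$

*(c) The limit satisfies $P_0\ge P_{\min}>0$, where $P_{\min}$ may depend on $h$ and $g_{\max}$ but not on $\alpha$. For the modes of Theorem 1, also $P_0\le16\,e^{-1/(5h)}$.*

*Proof.* We begin with (b), taking $\kappa_0=\kappa$ and $\omega=0$. The exact power balance (5) and Lemma 2 give
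$$P=2g\int\chi|u|^2-2\alpha\ \longrightarrow\ 2g\iint\chi|A|^2-2\alpha,$$
where $|A|^2=|A_+|^2+|A_-|^2$. The envelopes have their own balance, which follows from (8) and (9):
$$P_0=\|a\|^2-\|Da\|^2=2g\iint\chi|A|^2-2\alpha\|A\|^2 .$$
Subtracting the two and inserting (10), we find
$$\Big\|\Psi-\sum_je^{-ijp\rho/\delta}\hat B_j\Big\|^2+2\alpha\,(1-\|A\|^2)\to0 .$$
Both terms are nonnegative, the second by (7), so both vanish in the limit. This proves (b). In physical terms, the envelopes use up all the power that the pump supplies, and none is left for stray light.

For (c) we use the following consequence of Theorem 1 of Ref. [19]. Let $\psi\in C([0,1],L^2(\mathbb R))$ solve a Schrödinger equation with a bounded complex potential that vanishes for large $|\xi|$. If $\psi(0)$ and $\psi(1)$ have compact support, then $\psi=0$.

Suppose that there is no $P_{\min}$. Then there are solutions of (16) with $\|A\|=1$ and $(1-\Pi)a\to0$, for which $\alpha$, $g$ and the phases converge. The propagators and their inverses are uniformly bounded, so $\|a\|$ stays between two positive constants. Equation (16) gives
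$$a=e^{-\alpha}\,\Pi W\Pi\,Ma+o(1).$$
The operator $\Pi W\Pi$ is compact and depends continuously on $g$. A subsequence therefore converges to a nonzero solution with $a=\Pi a$, possibly with $\alpha=0$.

By (9), the envelopes of this solution vanish for $|\xi|>3$ at both $z=0$ and $z=1$. After the uniform absorption is factored out, Ref. [19] shows that they vanish identically. This is a contradiction.

For the modes of Theorem 1, Eq. (16) gives $\|a\|\le e^s\|Da\|$, and Eq. (8) gives $\|a\|\le e^{\beta g}\|A\|$. Hence, for small $h$,
$$P_0\le(1-e^{-2s})\|a\|^2\le2s\,e^{2+2s}\le16s .$$

Finally, suppose that (a) fails. Then there are modes that violate (20), with $\delta\to0$ and $C\to\infty$. Pass to a subsequence to which (b) applies. The region $|\phi|>C\kappa^{-1/2}$ corresponds to $|p|>C'$ with $C'\to\infty$. By (21) the power in this region tends to zero, because the $\hat B_j$ are fixed $L^2$ functions. The total power tends to $P_0>0$. So (20) holds along the subsequence, a contradiction. ∎

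Equation (21) gives the full angular profile. It is the interference pattern of three parallel beams, each a Fourier transform of the field that has reached the flanks. The direction $\phi=0$ does not depend on frequency, index, polarization, or sense of circulation.

The directionality is not produced by absorbing unwanted light. Since $\|A\|=1$, the power absorbed from stray light also tends to zero. Moreover, the fraction of the generated power that is radiated tends to $P_0/(P_0+2\alpha)$, and by (c) this approaches 1 as $\alpha\to0$.

The three properties stated in Sec. I follow by fixing $\alpha$, choosing $d$ and $h$ small, and then taking $\delta$ small. The resulting modes have $Q_{\rm rad}\ge\kappa\,e^{1/(5h)}/17$.

## VII. Conclusion

A local change of the boundary turns the bidirectional emission of the rectangle-orbit microlaser into emission in one direction. The collected fraction can be brought arbitrarily close to 100% within an angle of order $(nkL)^{-1/2}$, where $L$ is the length of the orbit. This holds for each lasing mode separately, and it is compatible with a radiation loss per lap that is exponentially small in the Fresnel number.

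The results have the following limits.

- They are asymptotic and concern the linear two-dimensional threshold problem with nonzero absorption. We have not estimated $\delta_0$, and we claim no divergence figure at the device size of Ref. [5].
- The modified cavity is not convex. Its island and chaotic layer are created by the mirror (1) and shrink with $\delta$. Proposition 1 describes their limit.
- Localization is proved for $\alpha\gg s$, and nearly complete extraction of the generated power for $\alpha\ll P_{\min}$. We have not shown that both hold at once. Unidirectionality holds in both regimes.
- The tunneling rate is shown to be positive and exponentially small. Its exact exponent, and the enhancement due to the chaotic layer, are not determined.
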